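\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\res}{\!\upharpoonright\!}

\title{Pseudo-o-minimality and definable sets in $n$ variables}
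\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 1$ we construct two expansions of one real closed field which have the same definable sets in $n$ variables, and of which only the first is a model of the common theory of o-minimal structures. Over an ordered group we construct such a pair in which the second structure also violates the pigeonhole principle, and we show that this addition is impossible over a field. The case of one variable, with only an order in common, is a theorem of Meir. We also construct a definably complete, locally o-minimal expansion of a real closed field without the pigeonhole principle. This disproves a conjecture of Fornasiero.
\end{abstract}

\maketitle

\section{Introduction}

An ultraproduct of o-minimal structures may define infinite discrete sets, but these sets retain the first-order behaviour of finite ones.

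\begin{example}
Expand the real field by a predicate for $\{0,1,\dots,m\}$. This structure is o-minimal for each $m$. In a non-principal ultraproduct the predicate becomes an infinite set $\{0,1,\dots,N\}$, and by \L{}o\'s' Theorem every definable injection of that set into itself is onto.
\end{example}

We ask how much of this behaviour can be read off the definable sets in a fixed number of variables. The terminology is that of \cite{Meir}, and ``definable'' allows parameters.

\begin{definition}
An $\cL$-structure, where $\cL=\{<,\dots\}$, is \emph{pseudo-o-minimal} if it satisfies every $\cL$-sentence that holds in all o-minimal $\cL$-structures.
\end{definition}

\begin{definition}
Let $\cM$ expand a dense linear order without endpoints. It is \emph{definably complete} if every non-empty definable subset of $M$ that is bounded above has a supremum. It is \emph{type complete} if the characteristic function of each definable subset of $M$ is constant on some interval immediately to the left of any given point of $M\cup\{+\infty\}$, and on some interval immediately to the right of any given point of $M\cup\{-\infty\}$.
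\end{definition}

Type completeness implies local o-minimality. Both properties above concern sets in one variable. The next one involves functions.

\begin{definition}
A definable subset of $M^k$ is \emph{pseudo-finite} if it is closed, bounded and discrete. The structure has the \emph{pigeonhole principle} if every definable injection of a pseudo-finite set into itself is surjective.
\end{definition}

Pseudo-o-minimal structures have all three properties. Fornasiero \cite{For1,For2} and Schoutens \cite{Sch}, respectively, proposed the following.

\begin{conjecture}\label{conj}
Every definably complete expansion of a real closed field has the pigeonhole principle.
\end{conjecture}

\begin{question}\label{quest}
Can pseudo-o-minimality be axiomatized by conditions on the definable sets in one variable?
\end{question}

Rennet \cite{Ren} proved that pseudo-o-minimal expansions of fields have no recursive axiomatization. This leaves room for non-recursive conditions, and it does not decide Conjecture~\ref{conj}. The closest earlier result is due to Meir.

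\begin{fact}[\cite{Meir}]\label{meir}
There are structures $\cM,\cN$ in one language, on one ordered set and with the same definable sets in one variable, such that $\cM$ is pseudo-o-minimal and $\cN$ does not have the pigeonhole principle.
\end{fact}

This answers Question~\ref{quest} negatively for ordered sets. Meir's two structures already differ on a set in two variables, and he left the case of real closed fields open.

In this paper we remove the restriction to one variable and settle the case of fields. We prove the following.
\begin{itemize}
\item Conjecture~\ref{conj} is false. It fails in a type complete structure, on a set of the form $\{0,1,\dots,N\}$ (Theorem~\ref{thmPHP}).
\item For every $n$, Fact~\ref{meir} holds with the same definable sets in $n$ variables, and with $\cM,\cN$ expanding the same ordered group (Theorem~\ref{thmGroup}).
\item For every $n$, there are expansions $\cM,\cN$ of the same real closed field, with the same definable sets in $n$ variables, such that $\cM$ is pseudo-o-minimal and $\cN$ is not (Theorem~\ref{thmField}).
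\end{itemize}
Thus no condition on the field and its definable sets in $n$ variables, of whatever logical form, characterizes pseudo-o-minimality. In the last result $\cN$ necessarily has the pigeonhole principle (Proposition~\ref{transfer}), so a different obstruction is needed. We obtain it from arbitrarily large finite families of smooth functions which are not jointly o-minimal, although all their proper subfamilies are. Unlike Meir's pair, our pairs have infinite languages.

Several of the methods are borrowed. The test point argument of Section~\ref{secTest} is the natural--active collapse of Benedikt and Libkin \cite{BL}, with induction in place of finiteness; see also \cite{BB,FM}. Section~\ref{secMatch} refines Ajtai's forcing \cite{Ajt}. It uses a variant of the switching lemma for matchings \cite{KPW,PBI}, proved by Razborov's encoding method (see \cite{Bea}). Its nearest counterpart in proof complexity is H\aa stad's bound on the number of lines in proofs of the pigeonhole principle on a grid \cite{Has}, which builds on \cite{PRT}. Lemma~\ref{split} adapts the decomposition of Mandelbrojt that Rolin, Speissegger and Wilkie \cite{RSW} used to produce incompatible o-minimal structures.

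\subsection*{Outline}
Section~\ref{secTest} shows how to add a discretely ordered structure to an o-minimal one while keeping definable completeness and type completeness. Section~\ref{secMatch} constructs a violation of the pigeonhole principle that leaves no trace on sets of small arity. Sections~\ref{secNm} and~\ref{secDef} are independent of these two. They introduce expansions $\cN_m$ of the real field, all satisfying a sentence $\sigma$ with no o-minimal model, and analyse their definable sets. The theorems are deduced in Section~\ref{secMain}.

\section{Preliminaries -- test points}\label{secTest}

We use cell decomposition, dimension and definable choice in o-minimal structures freely; see \cite{vdD98}.

\begin{definition}
A linearly ordered relational structure $\cZ=\langle Z;<,\dots\rangle$ is \emph{inductive} if every non-empty definable subset of $Z$ has a minimum and a maximum.
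\end{definition}

\begin{lemma}\label{minimum}
Let $\cZ$ be inductive and let $D\subseteq Z^m$ be definable and non-empty. Then $D$ has a least and a greatest element for the lexicographic order, and also for any definable total preorder $\preceq$ on $D$.
\end{lemma}

\begin{proof}
For the lexicographic order, optimize one coordinate at a time. Let $D'$ be the set of $z\in D$ such that $\{y\in D\mid y\leq_{\rm lex}z\}$ has no $\preceq$-least element. If $D'\neq\emptyset$, its lexicographic minimum $z$ is not that of $D$, so $z$ has an immediate predecessor in $D$. The initial segment ending at this predecessor has a $\preceq$-least element, and it still has one after $z$ is added, a contradiction. So the lexicographic maximum of $D$ is not in $D'$. Greatest elements are treated symmetrically.
\end{proof}

\begin{definition}
Let $\cK$ be an o-minimal expansion of an ordered group with a constant $1>0$. Let $\cZ$ be an inductive structure on a non-empty ordered subset $Z$ of $K$. We call $\cZ$ \emph{compatible} with $\cK$ if $X\cap Z^m$ is $\cZ$-definable for every $\cK$-definable $X\subseteq K^m$.

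Write $(\cK,\cZ)$ for the expansion of $\cK$ by $Z$ and the relations of $\cZ$. A formula is \emph{bounded} if it has the form
\[ (Q_1z_1\in Z)\cdots(Q_mz_m\in Z)\ \psi(\bar x,\bar z), \]
where $\psi$ is a Boolean combination of $\cZ$-formulas in $\bar z$ and of $\cK$-formulas in $\bar x,\bar z$. The latter are its \emph{constituents}.
\end{definition}

\begin{proposition}\label{collapse}
If $\cZ$ is compatible with $\cK$, then the following hold in $(\cK,\cZ)$.
\begin{enumerate}
\item Every formula is equivalent to a bounded formula.
\item Every definable subset of a power of $Z$ is $\cZ$-definable.
\item The structure is definably complete and type complete, and $Z$ is pseudo-finite.
\end{enumerate}
\end{proposition}

\begin{proof}
Atomic formulas are equivalent to bounded ones, and this property is preserved by connectives and by quantifiers over $Z$. Let $\varphi(\bar x,y)$ be bounded. By o-minimality there are $\cK$-definable functions $e_1,\dots,e_s$, with $s\geq1$, such that for every constituent $\theta$ and all $\bar a,\bar z$, the boundary of $\theta(\bar a,K,\bar z)$ is contained in $\{e_1(\bar a,\bar z),\dots,e_s(\bar a,\bar z)\}$. Fix $\bar a$ and put $E=\bigcup_j e_j(\bar a,Z^m)$.

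By compatibility the preorders $e_j(\bar a,\bar z)\leq e_j(\bar a,\bar z')$ on $Z^m$ are $\cZ$-definable. Lemma~\ref{minimum} therefore gives:
\begin{itemize}
\item[$(*)$] a non-empty subset of $E$ whose preimages under the maps $e_j(\bar a,\cdot)$ are $\cZ$-definable has a minimum and a maximum.
\end{itemize}
This applies to $E$, and to $E\cap(b,\infty)$ and $E\cap(-\infty,b)$ for every $b\in K$. Hence $K\setminus E$ is a union of \emph{gaps}: two rays, and the open intervals between consecutive points of $E$. On a gap, each $\theta(\bar a,y,\bar z)$ with $\bar z\in Z^m$ has constant truth value, and therefore so does $\varphi(\bar a,y)$. Thus $\exists y\,\varphi(\bar a,y)$ holds if and only if $\varphi(\bar a,y)$ holds at one of the points
\[ e,\qquad e\pm1,\qquad (e+e')/2\qquad\quad(e,e'\in E). \]
Uniformly in $\bar a$, this condition is expressed by a bounded formula. This proves (1). For (2), replace the constituents of a bounded formula by $\cZ$-formulas, using compatibility.

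By (1), any definable $X\subseteq K$ is a union of points and gaps of some $E$ as above. This gives type completeness. Suppose $X$ is non-empty and bounded above. Then $\max E$ is an upper bound of $X$. By (2) and $(*)$, there is a least upper bound $e$ among the elements of $E$. Either $e\in X$, or $X$ meets and hence contains the gap immediately below $e$. In both cases $e=\sup X$.

Finally, $Z$ has a minimum and a maximum, and so do the sets $Z\cap(b,\infty)$ and $Z\cap(-\infty,b)$ when they are non-empty. So $Z$ is pseudo-finite.
\end{proof}

\section{Construction of the map $f$}\label{secMatch}

Let $\cR$ be an o-minimal expansion of an ordered group with a constant $1>0$, in a countable language. Consider the two-sorted structure consisting of $\cR$, the semiring $\bN$, and the map $j\mapsto j\cdot1$. Fix a countable model $\fU$ of its theory with a nonstandard integer $N$. Let $\cK\equiv\cR$ be the first sort of $\fU$, and regard the integers of $\fU$ as elements of $K$.

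A set is \emph{internal} if it is definable in $\fU$. Bounded internal sets of integers are coded by integers, so finite combinatorics, including counting, applies to them. Let $\cZ_0$ be the set $Z=\{0,\dots,N-1\}$ equipped with all internal relations. This section proves the following.

\begin{proposition}\label{generic}
For every standard $r\geq1$ there are an internal set $P\subseteq Z^{2r+4}$, a point $*\in P$ and a bijection $f:P\to P\setminus\{*\}$ such that every subset of $Z^r$ definable in $(\cZ_0,f)$ is internal.
\end{proposition}

The \emph{sites} are the points of the grid $\Omega=\{1,\dots,N^{r+1}\}^2$. Two sites are \emph{neighbours} if they are equal or at distance $1$, so a site has at most five neighbours. Put $N$ \emph{pigeons} and $N$ \emph{holes} at each site, and one more pigeon $*$ at $(1,1)$. Pigeons and holes are the \emph{nodes} of a bipartite graph $G$, in which a pigeon and a hole are joined if their sites are neighbours.

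There are $N^{2r+3}+1$ pigeons. We identify them internally with a subset $P$ of $Z^{2r+4}$, and the holes with a copy of $P\setminus\{*\}$. A perfect matching of $G$, which cannot be internal, is then a bijection $P\to P\setminus\{*\}$.

\begin{definition}
A \emph{condition of shape $(U,b,o)$} is an internal matching $\rho$ in $G$ with the following properties.
\begin{enumerate}
\item $U\subseteq\Omega$ contains the row of the site $o$, and $|\Omega\setminus U|\leq CN^r$ for some standard $C$.
\item $b\geq N^\varepsilon$ for some standard rational $\varepsilon>0$.
\item $\rho$ covers all nodes at sites outside $U$. At each site of $U$ it leaves exactly $b$ holes and $b$ pigeons uncovered, except that it leaves $b+1$ pigeons uncovered at $o$.
\end{enumerate}
\end{definition}

The empty matching is a condition.

\begin{lemma}\label{cover}
Let $S$ be an internal set of at most $N^r$ sites. Every condition extends to a condition covering all nodes at $S$.
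\end{lemma}

\begin{proof}
Let the shape be $(U,b,o)$ and put $U'=U\setminus S$. As $|\Omega\setminus U'|<N^{r+1}$, there is a site $o'$ whose row and column both lie in $U'$. Follow the row of $o$ to the column of $o'$, and then that column to $o'$. This is a simple path $o=u_0,\dots,u_t=o'$ in $U$. For each $i<t$, match an uncovered pigeon at $u_i$ to an uncovered hole at $u_{i+1}$.

The surplus pigeon is now at $o'$, and each site of $U$ has at least $b-1$ uncovered holes. Adding edges inside single sites gives a condition of shape $(U',b-1,o')$.
\end{proof}

A \emph{decision tree} asks successively for the partners of nodes in a matching, and then accepts or rejects. By a \emph{shallow family} we mean an internal family of decision trees whose depths have a standard bound. Such trees can be run on any perfect matching, internal or not.

\begin{lemma}\label{switch}
Let $k,m\geq1$ be standard. Let $(D_z)_{z\in Z^m}$ be an internal family of lists of matchings, each matching having at most $k$ edges. For every condition $\rho$ there are a condition $\rho'\supseteq\rho$ and a shallow family $(\mathsf T_z)_{z\in Z^m}$ such that, for every perfect matching $f\supseteq\rho'$, the tree $\mathsf T_z$ accepts $f$ if and only if $f$ contains a member of $D_z$.
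\end{lemma}

\begin{proof}
We work inside $\fU$. Let $\rho$ have shape $(U,b,o)$ with $b\geq N^\varepsilon$. Put $L=\lfloor b^{1/8}\rfloor$, and fix a standard $s>3(m+1)/\varepsilon$.

\emph{A random extension.} For distinct neighbours $u,v\in U$ put $t_{uv}=\lfloor b/5\rfloor$, and choose $t_{uu}$ so that $\sum_v t_{uv}=b$. Then $t$ is symmetric and $t_{uu}\geq\lfloor b/5\rfloor$. For each ordered pair of neighbours in $U$, choose $\ell_{uv}\in\{0,\dots,L\}$ independently, giving the value $j$ probability proportional to $2^j$. Then choose $\pi$ uniformly among the matchings containing $\rho$ for which $\pi\setminus\rho$ has exactly $t_{uv}-\ell_{uv}$ edges from pigeons at $u$ to holes at $v$, for all $u,v$.

Such a $\pi$ leaves at most $6L$ pigeons and $5L$ holes uncovered at each site. Hence every node has at most $30L$ uncovered neighbours in $G$. Suppose $\ell_{uv}\geq1$, and let the edge $e$ join one of the $p$ uncovered pigeons at $u$ to one of the $q$ uncovered holes at $v$. Counting in two ways the pairs formed by a matching with the same $\ell$ and such an edge gives
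\begin{equation}\label{ratio}
\frac{\Pr[\pi]}{\Pr[\pi\cup\{e\}]}=\frac{2pq}{t_{uv}-\ell_{uv}+1}\leq\frac{600L^2}{b}.
\end{equation}
Call $\pi$ \emph{regular} if all $\ell_{uv}\geq L/2$. The probability that $\pi$ is not regular is at most $5|\Omega|\,2^{1-L/2}$, which is infinitesimal.

\emph{The trees.} Given $\pi$ and $z$, start with $\tau_0=\pi$. In round $i$, find the first member $F_i$ of $D_z$ that is consistent with $\tau_{i-1}$, meaning that their union is a matching. Reject if there is none, and accept if $F_i\subseteq\tau_{i-1}$. Otherwise put $\sigma_i=F_i\setminus\tau_{i-1}$ and ask for the partners of all endpoints of $\sigma_i$. Let $\alpha_i$ be the set of edges obtained. If $\tau_i=\tau_{i-1}\cup\alpha_i$ is a matching, the round is completed; if not, reject.

For a perfect matching $f\supseteq\pi$ all the $\tau_i$ lie in $f$, so any verdict reached is correct. Call $\pi$ \emph{bad for $z$} if some sequence of answers completes $s$ rounds. If $\pi$ is not bad for $z$, the tree has depth at most $2ks$.

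\emph{Encoding.} Let $\pi$ be regular and bad for $z$, and fix a sequence of answers witnessing this. For $1\leq i\leq s+1$ put
\[ \mu_i=\pi\cup\alpha_1\cup\dots\cup\alpha_{i-1}\cup\sigma_i\cup\dots\cup\sigma_s . \]
The endpoints of $\sigma_i$ are uncovered by $\tau_{i-1}$ and covered by $\tau_i$, so each $\mu_i$ is a matching. Let $h=\sum_i|\sigma_i|$, so that $s\leq h\leq ks$. By regularity we may apply \eqref{ratio} $h$ times, and get
\[ \Pr[\pi]\leq(600L^2/b)^h\Pr[\mu_1]. \]

We recover $\pi$ from $\mu_1$ and a short code. Since $\tau_{i-1}\cup F_i\subseteq\mu_i$, the first member of $D_z$ consistent with $\mu_i$ is $F_i$. The code specifies the subset $\sigma_i$ of $F_i$, with at most $2^k$ possibilities. The partner in $\alpha_i$ of an endpoint of $\sigma_i$ is uncovered by $\mu_i\setminus\sigma_i$, and this matching contains $\pi$. So the code can specify that partner with at most $30L$ possibilities. This determines $\alpha_i$ and $\mu_{i+1}=(\mu_i\setminus\sigma_i)\cup\alpha_i$. At the end, $\pi=\mu_{s+1}\setminus\bigcup_i\alpha_i$.

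Thus at most $2^{ks}(30L)^{2h}$ matchings $\pi$ give the same $h$ and $\mu_1$. It follows that
\[ \Pr[\pi\text{ is regular and bad for }z]\leq\sum_{h=s}^{ks}2^{ks}\Bigl(\frac{540000\,L^4}{b}\Bigr)^h\leq N^{-\varepsilon s/3}<N^{-m-1}. \]
So some regular $\pi$ is bad for no $z\in Z^m$. Put $b'=\lfloor L/2\rfloor$. Add to $\pi$ a further $\ell_{uv}$ edges from $u$ to $v$ for all neighbours $u\neq v$, and $\ell_{uu}-b'$ edges inside each site $u$. The result is a condition $\rho'$ of shape $(U,b',o)$, and the trees built from $\pi$ are as required.
\end{proof}

\begin{lemma}\label{formulas}
Let $\varphi(z_1,\dots,z_m)$ be a formula in the language of $\cZ_0$ with a symbol for the graph of $f$. Every condition extends to a condition $\rho'$ for which there is a shallow family $(\mathsf T_z)_{z\in Z^m}$ such that, for every perfect matching $f\supseteq\rho'$,
\[ (\cZ_0,f)\models\varphi(z)\iff \mathsf T_z\text{ accepts }f. \]
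\end{lemma}

\begin{proof}
We use induction on $\varphi$, noting that a family which works for a condition works for its extensions. An atomic formula needs at most one question. For a negation, exchange the verdicts. For a conjunction, run one tree after the other. For $\exists y\,\psi(z,y)$, take the trees for $\psi$. Let $D_z$ list the matchings formed by the answers along accepting branches of the trees $\mathsf T_{z,y}$, for $y\in Z$, and apply Lemma~\ref{switch}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{generic}]
Given a condition and a formula $\varphi(z_1,\dots,z_r)$, apply Lemma~\ref{formulas} and run all $N^r$ trees simultaneously. At each step they ask about an internal set of at most $N^r$ nodes, and Lemma~\ref{cover} extends the condition to cover these nodes. After a standard number of steps we have a condition that determines all the verdicts. For every perfect matching $f$ containing it, $\varphi$ defines an internal set in $(\cZ_0,f)$.

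Elements of $Z$ are named by internal relations, so parameters are not needed. As $\fU$ is countable, there are countably many formulas and sites. Build an increasing sequence of conditions which treats each formula as above and covers each site by Lemma~\ref{cover}. Its union is the required $f$.
\end{proof}

\section{Definitions of $\cN_m$ and $\sigma$}\label{secNm}

Fix $n\geq1$, and let $p_1=2,p_2,\dots,p_n$ be the first $n$ primes. Put
\[ I=[-1,1]^n,\qquad B=[\tfrac58,\tfrac78]^n,\qquad a=(\tfrac34,\dots,\tfrac34),\qquad Tx=(x_1/p_1,\dots,x_n/p_n). \]
The boxes $T^lB$, $l\geq0$, are pairwise disjoint, and $B\cap TI=\emptyset$. For a function $g$ on $I$, over any ordered field, define
\[ \Delta g(x)=\begin{cases} g(x)-2x_1\,g(T^{-1}x)&\text{if }x\in TI,\\ 0&\text{if }x\in B,\\ g(x)&\text{if }x\in I\setminus(TI\cup B).\end{cases} \]
The operator $\Delta$ is linear.

\begin{lemma}\label{nosolution}
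No o-minimal expansion of an ordered field defines a function $g$ on $I$ with $\Delta g=0$ and $g(a)\neq0$.
\end{lemma}

\begin{proof}
We have $g(Tx)=x_1g(x)$ on $I$, so $g(T^la)\neq0$ for all $l\in\bN$. By induction on $l$, we also have $g(x)=0$ whenever $x_1=2^{-l}$. So the definable set $\{x_1\mid x\in I,\ g(x)\neq0\}$ contains every $\frac34 2^{-l}$ and no $2^{-l}$. It is not a finite union of points and intervals.
\end{proof}

Over $\bR$ there is a smooth solution. Let
\[ \beta(x)=\prod_{i=1}^n\exp\Bigl(\frac{-1}{(x_i-\frac58)(\frac78-x_i)}\Bigr) \]
in the interior of $B$, and let $\beta=0$ elsewhere. Define
\[ \omega(T^lx)=2^{-l(l-1)/2}x_1^l\,\beta(x)\qquad(x\in B,\ l\geq0), \]
and $\omega=0$ outside $\bigcup_lT^lB$. Each partial derivative of $\omega$ is $O(C^l2^{-l(l-1)/2})$ on $T^lB$, with $C$ depending on the derivative. So $\omega$ is smooth on $\bR^n$, with compact support. Moreover $\Delta\omega=0$ and $\omega(a)>0$. We will split $\omega$ into quasianalytic pieces.

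\begin{definition}[{\cite[\S3]{RSW}}]
A \emph{quasianalytic system} $\cC$ assigns to every compact box $D$ with non-empty interior an $\bR$-algebra $\cC_D$ of smooth functions on $D$, containing the coordinate functions, so that the following hold.
\begin{enumerate}
\item $\cC$ is closed under composition, partial derivatives and restriction to smaller boxes. Each member of $\cC_D$ extends to a member of some $\cC_{D'}$ with $D\subseteq\operatorname{int}D'$.
\item Germs at $0$ of members of $\cC$ are determined by their Taylor series.
\item These germs are closed under taking implicit functions. If the Taylor series of such a germ is divisible by a coordinate $x_i$, then the germ is $x_i$ times another such germ.
\end{enumerate}
Let $\bR_\cC$ be the real field with all real constants and all members of $\cC$, extended by zero.

A sequence $M=(M_q)$ is \emph{admissible} if $1\leq M_0\leq M_1\leq\cdots$, the sequence $M_q/q!$ is log-convex, and $\sum_qM_q/M_{q+1}=\infty$. Let $\cC(M)_D$ consist of the restrictions to $D$ of smooth functions $g$ which, for some $A$ and $l$, satisfy $|\partial^\alpha g|\leq A^{|\alpha|+1}M_{|\alpha|+l}$ for all $\alpha$ on a neighbourhood of $D$.
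\end{definition}

\begin{fact}\label{rsw}\
\begin{enumerate}
\item For every quasianalytic system $\cC$, the structure $\bR_\cC$ is model complete, o-minimal and polynomially bounded \cite[\S5]{RSW}.
\item If $M$ is admissible, then $\cC(M)$ is a quasianalytic system, and the field of exponents of $\bR_{\cC(M)}$ is $\bQ$ (\cite{RSW}; see also \cite[Theorem A]{RS}).
\item An o-minimal expansion of the real field remains o-minimal when $\exp$ is added \cite{Spe}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{split}
For every $m\geq2$ there are smooth functions $v_0,\dots,v_{m-1}:\bR^n\to\bR$ and admissible sequences $M^0,\dots,M^{m-1}$ such that:
\begin{enumerate}
\item $v_0+\dots+v_{m-1}=\omega$, and $v_i(a)>0$ for all $i$;
\item if $i\neq j$, the restriction of $v_i$ to any compact box belongs to $\cC(M^j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\omega(x)=\int\hat\omega(\xi)e^{\sqrt{-1}\,x\cdot\xi}\,d\xi$, where $\hat\omega$ is a Schwartz function. Put $A_0=0$, $A_1=1$ and $h_0=0$. For $\nu\geq1$, choose first an integer $h_\nu>h_{\nu-1}$ and then $A_{\nu+1}\geq A_\nu+1$ so that
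\[ \sum_{h_{\nu-1}\leq l<h_\nu}\frac1{l+1}\geq A_\nu,\qquad \int_{|\xi|\geq A_{\nu+1}}|\xi|^{h_\nu}|\hat\omega(\xi)|\,d\xi\leq2^{-\nu}. \]
Let $v_i$ be the part of the Fourier integral over the shells $A_\nu\leq|\xi|<A_{\nu+1}$ with $\nu\equiv i\pmod m$. These functions are smooth and real-valued, and their sum is $\omega$.

Fix $j$, and let $\Lambda=\{\nu\geq1\mid\nu\equiv j\pmod m\}$. Put $r_l=A_\nu$ for the least $\nu\in\Lambda$ with $l<h_\nu$, and put $M^j_q=q!\,r_0\cdots r_{q-1}$. The $r_l$ are non-decreasing and at least $1$. For each $\nu\in\Lambda$, the terms $M^j_l/M^j_{l+1}=1/((l+1)r_l)$ with $h_{\nu-1}\leq l<h_\nu$ add up to at least $1$. So $M^j$ is admissible.

Let $i\neq j$. Each frequency $\xi$ of $v_i$ satisfies either $|\xi|<A_{\min\Lambda}$, or $A_{\nu+1}\leq|\xi|<A_{\nu+m}$ for some $\nu\in\Lambda$. In the first case $|\xi|^q\leq r_0\cdots r_{q-1}$. In the second case $|\xi|^q\leq|\xi|^{h_\nu}r_0\cdots r_{q-1}$, because $r_l\geq A_{\nu+m}$ for $l\geq h_\nu$. Hence
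\[ |\partial^\alpha v_i|\leq(\|\hat\omega\|_1+1)\,M^j_{|\alpha|}. \]
Finally, add to the $v_i$ constants with sum zero so that $v_i(a)=\omega(a)/m$.
\end{proof}

For each $m\geq2$ fix such functions. For $0\leq i\leq m$ define $w_i$ on $I$ by
\begin{equation}\label{twoways}
w_i=\Delta(v_0+\dots+v_{i-1})=-\Delta(v_i+\dots+v_{m-1}).
\end{equation}
The two expressions agree because $\Delta\omega=0$.

\begin{definition}
Let $\cN_m=\langle\bR;+,\cdot,<,Z,V,W\rangle$, where $Z=\{0,\dots,m\}$ and
\[ V=\{(i,x,v_i(x))\mid i<m,\ x\in I\},\qquad W=\{(i,x,w_i(x))\mid i\leq m,\ x\in I\}. \]
Let $\sigma$ be a sentence in this language expressing the following.
\begin{enumerate}
\item The structure is an ordered field. The set $Z$ is discrete, with minimum $0$ and maximum $\mu>0$, and $z+1\in Z$ for all $z\in Z\setminus\{\mu\}$.
\item The fibres of $V$ over $Z\setminus\{\mu\}$ and of $W$ over $Z$ are graphs of functions $V_z$ and $W_z$ on $I$.
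\item $W_0=W_\mu=0$, and for all $z\in Z\setminus\{\mu\}$ we have $W_{z+1}-W_z=\Delta V_z$ and $V_z(a)>0$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{sigma}
Every $\cN_m$ satisfies $\sigma$, and no o-minimal structure does.
\end{proposition}

\begin{proof}
The first assertion holds by construction. In an o-minimal model $Z$ would be finite, so $\mu$ would be a standard integer. The function $g=V_0+\dots+V_{\mu-1}$ would be definable, with $\Delta g=W_\mu-W_0=0$ and $g(a)>0$. This contradicts Lemma~\ref{nosolution}.
\end{proof}

\section{Definable sets in $\cN_m$}\label{secDef}

Put $I'=[-2,2]^n$. For fixed $m$, consider the following expansions of the real field:
\[ \cS_j=\langle\bR;\ v_i\res I\ (i\neq j)\rangle\quad(j<m),\qquad \cS^*_m=\langle\bR;\ \exp,\ v_i\res I'\ (i\neq0)\rangle . \]
They are o-minimal by Fact~\ref{rsw} and Lemma~\ref{split}. One of the two expressions in \eqref{twoways} omits $v_j$, so each $\cS_j$ defines all the $w_i$.

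We first reduce the definable sets of $\cN_m$ to those of the $\cS_j$. We then show that, in at most $n$ variables, all of these are definable in the single structure $\cS^*_m$.

\begin{lemma}\label{simple}
For every formula $\varphi$ there is $k$ such that, for all $m>k$, the set defined by $\varphi$ in $\cN_m$ is a finite Boolean combination of sets each of which is definable in some $\cS_j$.
\end{lemma}

\begin{proof}
Call a set or function \emph{$k$-simple} if it is definable over the real field from all the $w_i$ and at most $k$ of the $v_i\res I$. If $m>k$, such a set is definable in some $\cS_j$. We show by induction that $\varphi$ defines a finite Boolean combination of $k$-simple sets whenever $m>k$, with $k$ depending only on $\varphi$. For atomic formulas $k=1$ works, and connectives present no difficulty.

Let $X\subseteq\bR^{q+1}$ be a Boolean combination of $k$-simple sets $X_1,\dots,X_t$, with $m>k$. Each $X_i$ lies in an o-minimal structure. So there is a finite non-empty set $E$ of $k$-simple functions on $\bR^q$ whose values at $x$ include all boundary points of the fibres $(X_i)_x$. The fibre $X_x$ is non-empty if and only if it contains $\tau(x)$ for one of the functions
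\[ \tau=e,\qquad \tau=e\pm1,\qquad \tau=(e+e')/2\qquad\quad(e,e'\in E). \]
Hence the projection of $X$ is a Boolean combination of the sets $\{x\mid(x,\tau(x))\in X_i\}$, which are $3k$-simple.
\end{proof}

\begin{fact}[The Wilkie inequality, {\cite[\S5]{vdD97}}]\label{wilkie}
Let $\cS$ be a polynomially bounded o-minimal expansion of the real field with field of exponents $\bQ$. Give an elementary extension of $\cS$ the valuation whose ring is the convex hull of $\bR$. If the coordinates of a tuple have $\bQ$-linearly independent values, then they are independent over $\bR$ with respect to definable closure.
\end{fact}

\begin{lemma}\label{thin}
Let $M$ be admissible. A set $Y\subseteq\bR^n$ of dimension less than $n$ that is definable in $\bR_{\cC(M)}$ meets only finitely many of the boxes $T^lB$.
\end{lemma}

\begin{proof}
Otherwise, in an ultrapower, $Y$ has a point $x\in T^lB$ with $l$ infinite. For integers $q_1,\dots,q_n$ not all zero, $\prod_ix_i^{q_i}$ is $(\prod_ip_i^{-q_i})^l$ times a unit of the valuation ring. Since $\prod_ip_i^{-q_i}\neq1$, this is infinite or infinitesimal. So the values of the $x_i$ are linearly independent, and Fact~\ref{wilkie} contradicts $\dim Y<n$.
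\end{proof}

Let $\cE_j$ be the real field with all real constants and all the functions $\partial^\alpha v_i\res I'$ for $i\neq j$, extended by zero.

\begin{lemma}\label{existential}
Every $\cS_j$-definable set is existentially definable in $\cE_j$.
\end{lemma}

\begin{proof}
Let $\cC_D$ consist of the functions on $D$ that extend to some $g\in\cC(M^j)_{D'}$, with $D\subseteq\operatorname{int}D'$, such that all the $\partial^\alpha g$ have graphs existentially definable in $\cE_j$. We check that $\cC$ is a quasianalytic system. Since $\cC(M^j)$ is one, only the preservation of existential definability is at issue.

For sums, products and compositions this follows from the rules of differentiation, and for derivatives and restrictions it is clear. An implicit function of $g$ is locally defined by the equation $g=0$, and its derivatives are rational in those of $g$. If $g=x_ih$, then the derivatives of $h$ are rational in $x_i$ and the derivatives of $g$ where $x_i\neq0$. Where $x_i=0$, we have $\partial^\alpha h=\partial_i\partial^\alpha g/(\alpha_i+1)$.

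Now $v_i\res I\in\cC_I$ for $i\neq j$. By Fact~\ref{rsw}(1), every $\cS_j$-definable set is existentially definable in $\bR_\cC$. The basic functions of $\bR_\cC$ have graphs existentially definable in $\cE_j$, and the lemma follows.
\end{proof}

\begin{proposition}\label{common}
For $q\leq n$, every $\cS_j$-definable subset of $\bR^q$ is definable in $\cS^*_m$.
\end{proposition}

\begin{proof}
We use induction on $q$, the case $q=0$ being trivial. By cell decomposition it suffices to treat the graph $\Gamma$ of a continuous $\cS_j$-definable function $h$ on a cell $U\subseteq\bR^{q-1}$. By induction, $U$ is $\cS^*_m$-definable.

It is enough to find an $\cS^*_m$-definable set $\Gamma^*\supseteq\Gamma$ with finite fibres over $\bR^{q-1}$. Indeed, we can then partition $U$ into finitely many $\cS^*_m$-cells, over each of which $\Gamma^*$ consists of the graphs of continuous definable functions $h_1<\dots<h_t$. Cells are connected, so on each of them $h$ equals one of the $h_i$.

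Apply Lemma~\ref{existential} to $\Gamma$ and introduce variables for all subterms. Then $\Gamma$ is a finite union of projections of sets of the form
\[ \Sigma=\{p\in H\mid p_{c_k}=\partial^{\alpha_k}v_{i_k}(\pi_kp)\text{ for }k=1,\dots,s\}. \]
Here $H$ is semialgebraic, $i_k\neq j$, and each $\pi_k$ selects $n$ coordinates of $p$. We may assume that $\pi_k(H)\subseteq I'\setminus\{0\}$, by separating the cases in which an argument is $0$ or lies outside $I'$; in those cases the value is a real constant.

It suffices to cover the projection of one such $\Sigma$. Write its points as $p=(x,y,u)$, with $(x,y)\in\Gamma$. By definable choice in $\bR_{\cC(M^j)}$, there is a definable $Y\subseteq\Sigma$ mapped bijectively onto that projection. Then $\dim Y\leq q-1<n$. By Lemma~\ref{thin} there is $J$ such that every $\pi_k(Y)$ is disjoint from the closed set
\[ F=\{0\}\cup\bigcup_{l>J}T^lB. \]

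Let $\omega_J$ be equal to $\omega$ outside $F$ and to $0$ on $F$. It consists of finitely many bumps, so it is smooth and definable from $\exp$. Put
\[ v_0'=\omega_J-\sum_{i\neq0}v_i,\qquad v_i'=v_i\quad(i\neq0). \]
All $v_i'\res I'$ are $\cS^*_m$-definable, hence so are their derivatives, and $v_i'=v_i$ outside $F$. Define $\Sigma'$ like $\Sigma$, with $v'$ in place of $v$. Then $\Sigma'$ is $\cS^*_m$-definable, and it coincides with $\Sigma$ in a neighbourhood of each point of $Y$.

Let $\Sigma''$ be the set of points of $\Sigma'$ lying in an open box $O$ such that any two points of $\Sigma'\cap O$ with the same $x$ have the same $y$. This set is $\cS^*_m$-definable. It contains $Y$, because $\Sigma$ projects into the graph of a function. For fixed $x$, the coordinate $y$ is locally constant on the fibre $\Sigma''_x$, which has finitely many connected components. So the projection of $\Sigma''$ to the coordinates $(x,y)$ has finite fibres over $\bR^{q-1}$, and it contains the projection of $\Sigma$.
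\end{proof}

\section{The structures $\cM$ and $\cN$}\label{secMain}

We can now prove the results announced in the introduction, starting with the failure of Conjecture~\ref{conj}.

\begin{theorem}\label{thmPHP}
Let $\cR$ be an o-minimal expansion of a real closed field in a countable language. Some $\cK\equiv\cR$ has a definably complete, type complete expansion which defines a pseudo-finite set $X=\{0,1,\dots,N'\}$ and a bijection $X\to X\setminus\{N'\}$.
\end{theorem}

\begin{proof}
Take $\fU$ and $\cK$ as in Section~\ref{secMatch}, and apply Proposition~\ref{generic} with $r=1$. Then $(\cZ_0,f)$ is inductive. Let $N'=|P|-1$, and identify $P$, ordered lexicographically, with $X=\{0,\dots,N'\}$ by the internal increasing bijection. Let $\cZ'$ be $X$ equipped with all internal relations and the graph of $f$.

The definable subsets of $X$ correspond to $(\cZ_0,f)$-definable subsets of $P$, so $\cZ'$ is inductive by Lemma~\ref{minimum}. It is compatible with $\cK$, because $\cK$-definable sets are internal. Proposition~\ref{collapse} therefore applies to $(\cK,\cZ')$. Composing $f$ with a transposition makes $N'$ the omitted point.
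\end{proof}

\begin{remark}
Conjecture~\ref{conj} can also be refuted without Section~\ref{secMatch}. Let $\cZ$ be any inductive structure. Identify $Z$ with an increasing sequence, indiscernible over $R$, in an elementary extension of $\cR$, and let $\cK$ be the definable closure of $R\cup Z$. Every parameter from $K$ is definable over $R$ and a finite subset of $Z$. By indiscernibility, the traces of $\cK$-definable sets on powers of $Z$ are then definable in $\langle Z;<\rangle$. So Proposition~\ref{collapse} applies to $(\cK,\cZ)$. Now take for $\cZ$ the structure induced on the one-variable pseudo-finite set on which the pigeonhole principle fails in \cite{Meir}.
\end{remark}

\begin{theorem}\label{thmGroup}
For every $n\geq1$ there are expansions $\cM,\cN$ of one divisible ordered abelian group $K$, in the same countable language and with the same definable subsets of $K^n$, such that $\cM$ is pseudo-o-minimal and $\cN$ does not have the pigeonhole principle.
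\end{theorem}

\begin{proof}
Use Section~\ref{secMatch} with $\cR=\langle\bQ;+,<,1\rangle$ and $r=n+1$. Let $\cZ=(\cZ_0,f)$, with $f$ given by its graph. This structure is inductive and compatible with $\cK$. Put $\cN=(\cK,\cZ)$. Let $\cM$ be $(\cK,\cZ_0)$, with the symbol for $f$ interpreted as the empty relation. The set $P$ and the map $f$ violate the pigeonhole principle in $\cN$.

A sentence true in all o-minimal structures holds in every expansion of $\cR$ by finitely many finite relations on $\bN$. For a given sentence, this is a first-order statement about the two-sorted structure of Section~\ref{secMatch}, so it holds in $\fU$. Hence $\cM$ is pseudo-o-minimal.

Every $\cM$-definable set is $\cN$-definable. Conversely, let $X\subseteq K^n$ be $\cN$-definable. By Proposition~\ref{collapse}, it is defined by a bounded formula $\varphi(\bar x)$. By quantifier elimination in $\cK$, we may assume that each constituent $\theta_i(\bar x,\bar z)$ is a linear equation or inequality between an affine function of $\bar x$ and a linear form in $\bar z$ with standard integer coefficients. On $Z^m$ these linear forms take integer values in $[-CN,CN]$, for a standard $C$.

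The \emph{pattern} of $\bar x\in K^n$ is the tuple of sets $\{\bar z\in Z^m\mid\theta_i(\bar x,\bar z)\}$. It is determined by the position of $\bar x$ relative to an internal family of $O(N)$ hyperplanes in $K^n$. There are $O(N^n)$ such positions, with standard implied constants, so there are at most $N^{n+1}$ patterns. Choose internal relations $\Theta_i(c,\bar z)$ that list the patterns as $c$ ranges over $Z^{n+1}$.

Replacing each $\theta_i$ by $\Theta_i$ in $\varphi$ gives a $\cZ$-formula in $c$. By Proposition~\ref{generic} it defines an internal set $D\subseteq Z^{n+1}$. Then
\[ \bar x\in X\iff(\exists c\in D)(\forall\bar z\in Z^m)\bigwedge_i\bigl(\theta_i(\bar x,\bar z)\leftrightarrow\Theta_i(c,\bar z)\bigr), \]
so $X$ is $\cM$-definable.
\end{proof}

The group in Theorem~\ref{thmGroup} cannot be replaced by a field, even for $n=1$.

\begin{proposition}\label{transfer}
Let $\cM,\cN$ expand the same ordered field $K$ and have the same definable subsets of $K$. If $\cM$ is pseudo-o-minimal, then $\cN$ has the pigeonhole principle.
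\end{proposition}

\begin{proof}
The structure $\cN$ is definably complete. Let $\Gamma$ be the graph of an $\cN$-definable injection of a pseudo-finite set $X\subseteq K^k$ into itself. In a definably complete field, the coordinate projections of a pseudo-finite set are pseudo-finite \cite[\S4.2]{For1}. So $\Gamma\subseteq D^{2k}$ for a pseudo-finite $D\subseteq K$, and $D$ is $\cM$-definable.

For a finite subset $D$ of an ordered field, there is $t$ such that $\lambda(x)=\sum_{i=1}^{2k}t^ix_i$ is injective on $D^{2k}$. By pseudo-o-minimality the same is true of our $D$. The set $\lambda(\Gamma)\subseteq K$ is $\cM$-definable, and hence so is $\Gamma=D^{2k}\cap\lambda^{-1}(\lambda(\Gamma))$. The pigeonhole principle in $\cM$ shows that the injection is onto.
\end{proof}

Nevertheless, the answer to Question~\ref{quest} remains negative for fields, in any fixed number of variables.

\begin{theorem}\label{thmField}
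For every $n\geq1$ there are expansions $\cM,\cN$ of one real closed field $K$, in the same language and with the same definable subsets of $K^n$, such that $\cM$ is pseudo-o-minimal and $\cN$ is not.

In particular, pseudo-o-minimality of expansions of real closed fields is not characterized by any condition on the field and the collection of definable sets in $n$ variables.
\end{theorem}

\begin{proof}
Let $\cN$ be a non-principal ultraproduct of the structures $\cN_m$, $m\geq2$, with underlying field $K$. Add to it a predicate for each of its definable subsets of $K^n$. Let $\cM$ be obtained from $\cN$ by reinterpreting $Z$, $V$ and $W$ as empty relations. Every $\cM$-definable set is $\cN$-definable, and every $\cN$-definable subset of $K^n$ is named in $\cM$. By Proposition~\ref{sigma}, $\cN$ satisfies $\sigma$ and is not pseudo-o-minimal.

Let $X_1,\dots,X_t$ be finitely many of the added predicates. Each $X_i$ is an ultraproduct of sets $X_{i,m}\subseteq\bR^n$ defined in $\cN_m$ by one formula, with parameters depending on $m$. Apply Lemma~\ref{simple} to these formulas and then substitute the parameters. For all large $m$, each $X_{i,m}$ is a finite Boolean combination of subsets of $\bR^n$, each definable in some $\cS_j$. By Proposition~\ref{common}, all the $X_{i,m}$ are definable in $\cS^*_m$.

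So $\langle\bR;+,\cdot,<,X_{1,m},\dots,X_{t,m}\rangle$ is o-minimal for all large $m$. Every reduct of $\cM$ to a finite language containing that of ordered fields is therefore an ultraproduct of o-minimal structures, and $\cM$ is pseudo-o-minimal.
\end{proof}

\end{document}
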